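\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

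\title[Best constant in the canonical class inequality]{On the Best Constant in the Canonical Class Inequality for Fibred Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu, Tan and Zuo bounded the relative canonical volume of a semistable family of $n$-folds over a curve, with coefficient $(n+1)n/2$. We lower this coefficient in every dimension, for arbitrary fibres of general type, and we show by examples that it is nevertheless asymptotically sharp. The best coefficient lies strictly between $(n+1)(n-1)/2$ and $(n+1)n/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to Y$ be a semistable family of complex projective $n$-folds, $n\ge1$, over a curve of genus $b$. Thus $X$ is a projective manifold and the fibres are connected reduced normal crossing divisors. Let $F$ be a general fibre, and $S\subset Y$ a set of $s$ points outside of which $f$ is smooth. We write $v(\cdot)$ for the volume of a line bundle or $\Q$-divisor. We always assume $\deg\Omega^1_Y(\log S)=2b-2+s>0$. By \cite{VZ01} this is automatic if $F$ is of general type and $f$ is not birationally isotrivial.

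For families whose smooth fibres have semiample canonical bundle, Lu, Tan and Zuo \cite[Theorem 1.1]{LTZ} proved
\begin{equation}\label{LTZ}
v(\omega_{X/Y})\le \frac{(n+1)n}{2}\cdot v(\omega_F)\cdot\deg\Omega^1_Y(\log S).
\end{equation}
Both sides vanish unless $F$ is of general type. Our main result lowers the coefficient by an amount depending only on $n$. No minimality is needed.

\begin{theorem}\label{main1}
There is an absolute constant $C$ such that, with $\varepsilon_n=(2n)^{-Cn^2}$, every semistable family of $n$-folds of general type satisfies
\begin{equation}\label{eq1}
v(\omega_{X/Y})\le \frac{(n+1)(n-\varepsilon_n)}{2}\cdot v(\omega_F)\cdot\deg\Omega^1_Y(\log S).
\end{equation}
For $b\ge 1$ one also has
\begin{equation}\label{eq2}
v(\omega_X)\le \frac{n+1}{2}\cdot v(\omega_F)\cdot\big((n+2-\varepsilon_n)\,v(\omega_Y)+(n-\varepsilon_n)\,s\big).
\end{equation}
\end{theorem}

For $n=1$, (\ref{LTZ}) is Vojta's inequality \cite{Vo88}, which is strict by Tan \cite{Ta95} and Liu \cite{Li96}. A uniform gap for families of curves was obtained recently by Ho and Yeung \cite{HY26} and, for Kodaira fibrations, in \cite{CS26}. Both papers compare the Weil--Petersson and Teichm\"uller metrics, and we claim no numerical improvement on them for $n=1$.

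In higher dimension (\ref{LTZ}) is the limit, for $\nu\to\infty$, of the Arakelov inequality of Viehweg and Zuo for $f_*\omega^\nu_{X/Y}$ \cite{VZ01,VZ06}. It has been extended to non-minimal fibres, to pairs and to bases of higher dimension, see Shentu \cite{Sh26} and Xu \cite{Xu26}. Xu also replaces the factor $n$ by the length of the iterated Kodaira--Spencer map. Strict forms of the Arakelov inequality are due to Lu, Yang and Zuo \cite{LYZ} and to Hu, L\"u and Zuo \cite{HLZ}. As far as we know, no universal coefficient below $(n+1)n/2$ was known for any $n\ge2$.

The second theorem shows that there is little room for further improvement.

\begin{theorem}\label{main2}
For every $n\ge1$ there is a semistable family of $n$-folds of general type with
$$
v(\omega_{X/Y})> \frac{(n+1)(n-\delta)}{2}\cdot v(\omega_F)\cdot\deg\Omega^1_Y(\log S),
\qquad \delta=\min\Big\{1,\ \frac12+\frac{15}{4(n+1)}\Big\}.
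$$
\end{theorem}

Write the best coefficient for $n$-folds of general type as $(n+1)(n-\delta_n)/2$. The two theorems give
$$
0<\delta_n<1\quad\text{for all }n,\qquad \limsup_{n\to\infty}\delta_n\le \tfrac12 .
$$
In particular no fixed factor smaller than $1$ can be gained in all dimensions. We do not determine $\delta_n$, and we do not know whether it stays away from $0$. The fibres in Theorem \ref{main2} are not claimed to be minimal.

The proof of Theorem \ref{main1} goes as follows. If (\ref{eq1}) fails, then $\omega_{X/Y}$ has metrics whose curvature in the direction of $Y$ is almost as large as the Arakelov inequality permits. In Section 2 we show that the volume form of such a metric is close to $|q|$, for some $q\in H^0(F,\omega_F^2)$, on most fibres. This step takes the place of Teichm\"uller theory. In Section 3 we show that a volume form close to $|q|$ has small curvature along the fibre. In Section 4 we use Yau's theorem to choose the metric so that this curvature is not small. The examples are constructed in Section 5, which can be read independently.

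\section{Almost Equality in the Arakelov Inequality}

Put $\chi=\deg\Omega^1_Y(\log S)$ and $L=f^*\Omega_Y^1(\log S)$. Let $\varpi$ be the complete K\"ahler form on $Y\setminus S$ with $\Ric\varpi=-\varpi$. Its area is $2\pi\chi$. Subsets of $Y$ are measured with the probability measure $\varpi/2\pi\chi$, and $\av(u)$ denotes the mean of a function $u$. We put $\Delta u=\ddb u/\varpi$.

Let $\xi\in H^1(F_y,T_{F_y})$ be the Kodaira--Spencer class of a unit tangent vector at $y$, that is, of $\partial/\partial y$ for a coordinate with $\varpi=i\,dy\wedge d\bar y$ at the point. Applying cup product with $\xi$ repeatedly to $1\in H^0(\Omega^n_{F_y}\otimes\omega_{F_y}^{-1})$ gives classes
$$
\xi^p\in H^p(F_y,\Omega^{n-p}_{F_y}\otimes\omega_{F_y}^{-1}).
$$
The last one pairs with $q\in H^0(F_y,\omega_{F_y}^2)$ by Serre duality. A metric $e^{-\psi}$ on $\omega_{F_y}$ is the same as a volume form $e^\psi$. A section $q$ also defines a volume form $|q|$, normalized by $|\alpha^{\otimes2}|=i^{n^2}\alpha\wedge\bar\alpha$.

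\begin{assumptions}\label{ass}
Let $0<\tau<\frac12$ be rational and $t=\frac n2-\tau$. We are given:
\begin{enumerate}
\item[i.] A morphism $\phi:Z\to X'\to X$ of projective manifolds, where $Z\to X'$ is a finite Galois cover with group $\Gamma$ of order $d$, and $X'\to X$ is birational. For $g=f\circ\phi$, the divisor $g^{-1}(S)$ has normal crossings.
\item[ii.] An effective $\Gamma$-invariant divisor $D$ on $Z$. We put $\sA=\phi^*\omega_{X/Y}(-D)$.
\item[iii.] A $\Gamma$-invariant K\"ahler form $\Theta$ in the class $2\pi(c_1(\sA)-t\,c_1(\phi^*L))$.
\end{enumerate}
\end{assumptions}

Using $\varpi$ as a metric on $L$, we get over $Y\setminus S$ an invariant metric on $\sA$ with curvature $\Theta+t\,g^*\varpi$. Adding the singularity along $D$ and descending, we get a singular metric $e^{-\psi}$ on $\omega_{X/Y}$ with plurisubharmonic weight. Where $g$ is smooth, define an invariant function $c>0$ and its fibre mean by
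\begin{equation}\label{defc}
\Theta^{n+1}=(n+1)\,c\,\Theta^n\wedge g^*\varpi,\qquad
\bar c(y)=\int_{F_y}c\,e^\psi\Big/\int_{F_y}e^\psi .
\end{equation}
The distance from $e^\psi$ to the bicanonical volume forms is measured by
$$
h(y)=1-\max_{0\ne q\in H^0(F_y,\omega^2_{F_y})}
\frac{\int_{F_y}\sqrt{e^\psi|q|}}{\big(\int_{F_y}e^\psi\int_{F_y}|q|\big)^{1/2}}\in[0,1].
$$

\begin{proposition}\label{prop1}
Under Assumptions \ref{ass} one has $H^0(F,\omega_F^2)\neq0$, and
$$
\av(\bar c)\le (n+1)\tau,\qquad \av(h)\le 100\,n^5\,\tau^{1/(2n(n+1))}.
$$
\end{proposition}

We work over $U=Y\setminus T$, where $T\supset S$ is a non-empty finite set which we enlarge when convenient. In particular $g$ is smooth over $U$, all direct images below are locally free there and commute with base change, and $h$ is continuous. Integrals over the fibres $Z_y$ are divided by $d$.

Give $\sH^p=R^pg_*(\Omega^{n-p}_{Z/Y}\otimes\sA^{-1})$ the $L^2$ metric on harmonic forms for $\Theta|_{Z_y}$. Its curvature was computed by Naumann \cite{Na21} and by Berndtsson, P\u aun and Wang \cite{BPW}. We use their formula with some terms of fixed sign discarded: for a harmonic form $a$, the curvature in a unit direction satisfies
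\begin{equation}\label{curv}
\langle R^{\sH^p}a,a\rangle\le \|\theta a\|^2-\|\theta^*a\|^2-\langle (t+c)a,a\rangle .
\end{equation}
Here $\theta:\sH^p\to\sH^{p+1}$ is cup product with the Kodaira--Spencer class of $g$, $\theta^*$ is its adjoint, and $t+c$ is the geodesic curvature of the metric on $\sA$.

Pull-back of forms and the inclusion $\phi^*\omega_{X/Y}^{-1}\subset\sA^{-1}$ send $\xi^p$ to a class $a_p\in\sH^p$. As in \cite{VZ01}, cup product with a Kodaira--Spencer class is an edge morphism of the tautological sequence of relative forms, and so it commutes with pull-back. Hence $\theta a_p=a_{p+1}$. We may assume that each $a_p$ vanishes either identically or nowhere on $U$. Put
$$
N_p=\|a_p\|^2,\qquad H(q)=\int_{F_y}|q|^2e^{-\psi},
$$
so that $N_0=\int_{F_y}e^\psi$.

\begin{lemma}\label{growth}
Let $y$ be a coordinate centred at a point of $T$. Use a K\"ahler metric on $X$ and a smooth metric on $\omega_{X/Y}$. Then $\xi^p$ has a representative $\alpha_p$ whose $L^2$ norm on $F_y$ is bounded by a power of $|\log|y||$. The same bound holds for $N_p$, and for $\sup_{F_y}|q|^2/H(q)$ uniformly in $q\neq0$.
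\end{lemma}

\begin{proof}
Near a point of $S$, the length of $y\,\partial/\partial y$ is comparable to a power of $|\log |y||$, and so is the ratio of the metric on $\sA$ to a smooth one. The iterated class of $y\,\partial/\partial y$ is defined over the whole disc in terms of logarithmic forms. So it is represented by a smooth form with logarithmic poles along the central fibre, and the same is true of its pull-back to $Z$.

On $X$ or $Z$, choose coordinates with $y=z_1^{k_1}\cdots z_r^{k_r}$. On the part of the fibre where $|z_1|$ is the smallest of $|z_1|,\dots,|z_r|$, the metric is comparable to the Euclidean one in $z_2,\dots,z_{n+1}$. Eliminating $dz_1/z_1$, we see that a logarithmic form is $O(|z_2\cdots z_r|^{-1})$ there. Since $|z_i|\ge|y|$, its squared $L^2$ norm is $O(|\log|y||^n)$. At points of $T\setminus S$ there are no poles and the norms are bounded. Harmonic forms minimize the norm, so $N_p$ is bounded as claimed.

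For the last assertion, choose a small coordinate box around a smooth point of each component of the central fibre. Integration of $|q|^2$ over these boxes is a continuous hermitian form on $f_*\omega_{X/Y}^2$. It is definite at $y=0$ because the fibre is reduced. So it dominates a multiple of $\sup|q|^2$, and it is at most $H(q)$ times a power of $|\log|y||$.
\end{proof}

We compare the $N_p$ with the corresponding norms for the $n$-th symmetric power of the uniformizing variation of Hodge structures of $Y\setminus S$. Put
$$
m_p=\tfrac12\,p(n+1-p),\qquad k_p=m_1\cdots m_p .
$$
Then $m_0=m_{n+1}=0$, and
\begin{equation}\label{mp}
m_p-m_{p+1}=p-\tfrac n2,\qquad 2m_p-m_{p-1}-m_{p+1}=1,\qquad k_pk_{n-p}=k_n.
\end{equation}

\begin{lemma}\label{toda}
The class $a_n$ is non-zero. Put $u_p=\log(N_p/k_p)$, $e_0=e_{n+1}=0$, and
$$
e_p=N_p/N_{p-1}-m_p=m_p(e^{u_p-u_{p-1}}-1)\qquad(1\le p\le n).
$$
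There are positive measures $\sigma_p$ on $Y$ such that
\begin{equation}\label{up}
\ddb u_p=(e_p-e_{p+1}-\tau)\varpi+\sigma_p .
\end{equation}
Moreover $\av(\bar c)\le(n+1)\tau$, and the function $E=\sum_p|e_p|+\sigma_n/\varpi$ on $U$ satisfies $\av(E)\le 4n^3\tau$.
\end{lemma}

\begin{proof}
Let $\ell$ be maximal with $a_\ell\ne0$. Put $r_p=N_p/N_{p-1}$ for $1\le p\le\ell$, and $r_0=r_{\ell+1}=0$. By the Cauchy--Schwarz inequality $\|\theta^*a_p\|^2\ge r_pN_p$. So (\ref{curv}) gives
\begin{equation}\label{Np}
\Delta\log N_p\ge r_p-r_{p+1}+t-p+\langle ca_p,a_p\rangle/N_p\qquad(0\le p\le \ell),
\end{equation}
where $-p$ comes from the normalization of the tangent vector.

These inequalities extend to $Y$ in the sense of currents, by descending induction on $p$. Indeed, suppose that $r_{p+1}$ is integrable. Near a point of $T$, add to $\log N_p$ a subharmonic potential of $(r_{p+1}+n)\varpi$. The sum is subharmonic on the punctured disc and at most $o(|\log|y||)$ by Lemma \ref{growth}, so it extends subharmonically. In particular $r_p$ is integrable.

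Adding the inequalities and integrating, we find $\ell\ge2t>n-1$. So $\ell=n$. Now (\ref{up}) follows from (\ref{mp}), and $\sigma_0\ge\bar c\,\varpi$. If $\|\sigma\|$ denotes the mass divided by $2\pi\chi$, the sum of the equations (\ref{up}) gives $\sum\|\sigma_p\|=(n+1)\tau$. This bounds $\av(\bar c)$.

The function $x_p=u_p-u_{p-1}$ has the sign of $e_p$, and
$$
\ddb x_p=(2e_p-e_{p-1}-e_{p+1})\varpi+\sigma_p-\sigma_{p-1}.
$$
For smooth $x$ and smooth increasing $\rho:\R\to[-1,1]$ one has $\int\rho(x)\,\ddb x\le0$. Apply this to heat regularizations of $x_p$ on $Y$, pass to the limit, and let $\rho$ tend to the sign function. We obtain
$$
2\av|e_p|-\av|e_{p-1}|-\av|e_{p+1}|\le\|\sigma_p\|+\|\sigma_{p-1}\| .
$$
Multiply by $m_p\le (n+1)^2/8$ and add. By (\ref{mp}), $\sum\av|e_p|\le(n+1)^3\tau/4$. Finally $(n+1)^3/4+n+1\le4n^3$.
\end{proof}

Let $\sE$ be the $\Gamma$-invariant part of $(\sH^n)^\vee=g_*(\omega_{Z/Y}\otimes\sA)$ over $U$. It is an orthogonal holomorphic direct summand. It is also a subbundle of $f_*\omega_{X/Y}^2$, and its metric is $H$. For $0\neq q\in\sE_y$ put
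$$
\Upsilon=\log\frac{|\langle q,\xi^n\rangle|}{\sqrt{k_n}},\qquad
\beta=\Upsilon-\log\int_{F_y}|q|,\qquad
P=u_n+\log H-2\Upsilon .
$$
Thus $e^{-P}=|\langle q,a_n\rangle|^2/(N_nH)$ and $P\ge0$. Since $a_n$ is non-zero and invariant, $\sE\neq0$ and $P$ vanishes on a line in each $\sE_y$.

Put $x=u_n-u_0$. By Jensen's inequality, $N_0H/(\int|q|)^2\ge(1-h)^{-2}\ge e^{2h}$. This reads
\begin{equation}\label{beta}
2\beta\ge x+2h-P .
\end{equation}

Call a local holomorphic section of $\sE$ \emph{parallel at $y$} if its covariant derivative vanishes at $y$. Every vector of $\sE_y$ extends to such a section. The transpose of $\theta$ sends $q$ to a vector of squared norm at least $|\langle q,a_n\rangle|^2/N_{n-1}$. So the dual of (\ref{curv}) gives $\Delta\log H\le-t-(\frac n2+e_n)e^{-P}$ at $y$, along a section parallel at $y$. We also have $\Delta\Upsilon=-\frac n2$ where $\Upsilon$ is finite. Together with (\ref{up}) this yields, at $y$,
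\begin{equation}\label{DP}
\Delta\log H\le 0,\qquad
\Delta P\le(\tfrac n2+e_n)(1-e^{-P})+\sigma_n/\varpi\le\tfrac n2\min\{P,1\}+E .
\end{equation}

Next we apply the cyclic cover construction of Viehweg and Zuo to all $q\in\sE$ at once. Combining the norms of all iterated classes into one function is an idea familiar from \cite{TY15}.

\begin{lemma}\label{double}
There is a non-empty $\C^*$-invariant Zariski open set $\sU\subset\sE$, on which $\Upsilon$ is finite, and there are smooth $\C^*$-invariant functions $G_1,\dots,G_n$ on $\sU$, whose maximum $G$ has the following properties.
\begin{enumerate}
\item[a.] $G\ge\beta/n$.
\item[b.] At a point where $G_j=G$ one has, along every holomorphic section,
$$\Delta G_j\ge\max\Big\{-\frac12,\ \frac{G+\beta}{n+1}\Big\}.$$
\item[c.] $G-\frac12(P-u_n)$ is bounded above over compact subsets of $U$, and is at most $O(\log|\log|y||)$ near $T$, uniformly in $q$.
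\end{enumerate}
\end{lemma}

\begin{proof}
Take the square root of the tautological section of $\omega^2_{X/Y}$ on $X\times_Y\sE$, and choose a $\C^*$-equivariant desingularization. Over a suitable $\sU$, on which $\langle q,\xi^n\rangle\neq0$, we obtain a smooth projective family of manifolds $W_q$, possibly disconnected. Each $W_q$ has degree two over $F_y$ and carries the $n$-form $\sqrt q$.

Let $a'_p=\xi^p\cdot\sqrt q\in H^{n-p,p}(W_q)$. Along a holomorphic section of $\sU$, the Higgs field sends $a_p'$ to $a'_{p+1}$, for the same reason as before. So the $a'_p$ are primitive for every K\"ahler class which is flat in the family, and their squared Hodge norms, divided by two, are
$$
N'_p=\tfrac12\Big|\int_{W_q}a_p'\wedge\bar a'_p\Big|,\qquad N_0'=\int_{F_y}|q| .
$$
The Higgs field is self-adjoint up to sign for the cup product. Hence $|\int a'_p\wedge a'_{n-p}|=2|\langle q,\xi^n\rangle|$, and $N'_pN'_{n-p}\ge|\langle q,\xi^n\rangle|^2>0$. Griffiths' curvature formula gives (\ref{Np}) for the $N'_p$, with $t$ and $c$ replaced by $0$. Put
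$$
w_p=\log(N_p'/k_p)-\Upsilon,\qquad e'_p=m_p(e^{w_p-w_{p-1}}-1),\qquad e_0'=e'_{n+1}=0 .
$$
By (\ref{mp}) we have shown
$$
w_0=-\beta,\qquad w_p+w_{n-p}\ge0,\qquad \Delta w_p\ge e'_p-e'_{p+1}.
$$
In particular the mean $\bar w$ of $w_0,\dots,w_n$ satisfies $\bar w\ge0$ and $\Delta\bar w\ge0$.

Put $W_j=\sum_{p\ge j}(w_p-\bar w)$, so that $W_0=W_{n+1}=0$, and define
$$
G_j=\bar w+\frac{W_j}{2m_j}=\Big(1-\frac1j\Big)\bar w+\frac1{2m_j}\sum_{p\ge j}w_p .
$$
This is a convex combination of the $w_p$. We have $G=\bar w+M/2$, where $M=\max_{1\le j\le n}W_j/m_j$.

Property a follows from $2\beta\le w_n-w_0=W_1+W_n\le nM$. If $G_j=G$, then
$$
w_j-w_{j-1}=2W_j-W_{j-1}-W_{j+1}\ge M(2m_j-m_{j-1}-m_{j+1})=M .
$$
Hence $\Delta G_j\ge e_j'/2m_j\ge\frac12(e^M-1)\ge\max\{-\frac12,\frac M2\}$. Since $G+\beta=W_1+M/2\le(n+1)M/2$, we get b.

For c, use on $W_q$ the pull-back of a K\"ahler form on $X$ plus $\epsilon$ times a K\"ahler form of the family. The Hodge norm is at most the $L^2$ norm of the representative $\alpha_p\sqrt q$. Letting $\epsilon\to0$ gives $N_p'\le\|\alpha_p\|^2\sup_{F_y}|q|$. By Lemma \ref{growth}, each $w_p$ is at most $\frac12\log H-\Upsilon=\frac12(P-u_n)$, up to an error of the stated size.
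\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Only the bound for $\av(h)$ remains. We use nothing about $h$ except (\ref{beta}) and $0\le h\le1$. So, approximating from below, we may assume that $h$ is smooth. We may also assume that $\sU=\{\Pi\ne0\}$, where $\Pi$ is a regular function on $\sE$, homogeneous of some degree $k$, which vanishes identically on no fibre.

The line on which $P=0$ need not vary holomorphically. We therefore maximize $G$ with a penalty for leaving this line. Put $\kappa=n(n+1)$, $\eta=\sqrt\tau$, and
$$
\Phi(P)=P+\kappa(P+\eta)^{1/\kappa},\qquad J=G-\Phi(P),\qquad J_j=G_j-\Phi(P).
$$
The function $\Phi$ is concave, $0<\Phi'\le2/\eta$, and $\Phi'(P)\min\{P,1\}\le2\min\{1,(P+\eta)^{1/\kappa}\}$. Consider a point of $\sU$ with $J_j=J$, and a section which is parallel at that point. By (\ref{DP}),
$$
\Delta\Phi(P)\le n\min\{1,(P+\eta)^{1/\kappa}\}+2E/\eta .
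$$
Lemma \ref{double}.b and (\ref{beta}) now give the two inequalities
\begin{equation}\label{two}
\Delta J_j\ge-n-\frac12-\frac{2E}\eta,\qquad
\Delta J_j\ge\frac{J+h+x/2}{n+1}-\frac{2E}{\eta}.
\end{equation}

Suppose that at this point
\begin{equation}\label{Jlow}
J\ge \frac x{2n}-2\Phi(0).
\end{equation}
If $E\le\frac14$, then $|u_p-u_{p-1}|\le4|e_p|$ for all $p$, so $|x|\le4E$, and we use the second inequality in (\ref{two}). If $E>\frac14$, we use the first one. In both cases
\begin{equation}\label{DJ}
\Delta J_j\ge\frac h{n+1}-2n\eta^{1/\kappa}-\frac{10nE}\eta .
\end{equation}

Choose a positive measure $\sigma$ with support $T$ and $\|\sigma\|=\tau$. Solve on $Y$
$$
\ddb z_0=\Big(\frac{11nE}\eta-\frac h{n+1}+\lambda\Big)\varpi+\sigma,
\qquad \lambda=\frac{\av(h)}{n+1}-\frac{11n\av(E)}\eta-\tau .
$$
This is possible because the right hand side has total mass zero. As $E$ is locally Lipschitz, $z_0$ is of class $C^2$ on $U$. Near each point of $T$ it is at most a positive multiple of $\log|y|$, because $\sigma$ has an atom there and $\varpi$ has potentials of size $O(\log|\log|y||)$. Put $z=z_0+\frac12u_n$. By (\ref{up}),
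\begin{equation}\label{Dz}
\Delta z\ge\frac{10nE}\eta-\frac h{n+1}+\lambda-\tau .
\end{equation}

By Lemma \ref{double}.c, $J+z$ is bounded above and tends to $-\infty$ uniformly as $y\to T$. Choose a compact set $U'\subset U$ outside of whose interior $J+z<\sup(J+z)-1$. For $\epsilon>0$ the function
$$
J+z+\epsilon\log(|\Pi|^2/H^k)
$$
attains its maximum over $U'$ at some $q_\epsilon\in\sU$, and $(J+z)(q_\epsilon)\to\sup(J+z)$ as $\epsilon\to0$. So for small $\epsilon$ the point $q_\epsilon$ lies over the interior of $U'$, and $J(q_\epsilon)$ is within $\Phi(0)$ of the supremum of $J$ on its fibre. By Lemma \ref{double}.a and (\ref{beta}), $J\ge(x-P)/2n-\Phi(P)$. Since $P$ takes arbitrarily small values on each fibre of $\sU$, (\ref{Jlow}) holds at $q_\epsilon$.

Choose $j$ with $J_j=J$ at $q_\epsilon$. Along a section parallel at $q_\epsilon$, the function $J_j+z+\epsilon\log(|\Pi|^2/H^k)$ has a local maximum there. Its last term has non-negative Laplacian by (\ref{DP}). So (\ref{DJ}) and (\ref{Dz}) give $\lambda\le\tau+2n\eta^{1/\kappa}$. By Lemma \ref{toda},
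$$
\frac{\av(h)}{n+1}\le2n\eta^{1/\kappa}+44n^4\eta+2\tau\le48n^4\eta^{1/\kappa}.
$$
This proves the proposition.
\end{proof}

\section{Bicanonical Volume Forms}

In this section $F$ is a single projective $n$-fold of general type. Pluricanonical forms and plurisubharmonic metrics on $\omega_F$ pull back to higher birational models. So we may assume that $F$ maps to its canonical model \cite{BCHM}, and that the exceptional locus is a divisor $D_0$. Put $F^\circ=F\setminus D_0$ and $w=-\log|s_0|^2\ge1$, where $s_0$ is an equation of $D_0$, measured with a smooth metric.

Write $K_F=K_c+R$, where $K_c$ is the pull-back of the canonical divisor of the model and $R\ge0$ is supported in $D_0$. Let $\omega_c\ge0$ be a smooth form in $2\pi c_1(K_c)$, and let $s_R$ be an equation of an integral multiple $kR$. Choose a smooth volume form $dV$ with $\ddb\log(|s_R|^{2/k}dV)=\omega_c$ on $F^\circ$, and a K\"ahler form $\omega_0$. By \cite{EGZ,DP10}, the smooth solutions of
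\begin{equation}\label{KE}
\omega_\epsilon^n=e^{\varphi_\epsilon}(|s_R|^2+\epsilon)^{1/k}dV,\qquad
\omega_\epsilon=\omega_c+\epsilon\omega_0+\ddb\varphi_\epsilon>0,
\end{equation}
are uniformly bounded and converge smoothly on $F^\circ$ to a function $\varphi$. The form $\omega=\omega_c+\ddb\varphi$ is K\"ahler on $F^\circ$, with $\Ric\omega=-\omega$. We have
$$
\omega^n=(2\pi)^nv(\omega_F)\,\mu
$$
for a probability measure $\mu$. Two standard facts will be needed.

First, $\omega$, its inverse and $d\varphi$ are bounded by powers of $|s_0|^{-1}$. Indeed, let $\varphi'$ be smooth on $F^\circ$, with logarithmic poles along $D_0$, and such that $\omega_c+\ddb\varphi'$ dominates a K\"ahler form. The Aubin--Yau inequality and the maximum principle bound $\log\tr_{\omega_0}\omega_\epsilon-A(\varphi_\epsilon-\varphi')$ from above for large $A$. The equation then bounds the inverse of $\omega$, and interior estimates for the Laplacian of $\omega_0$ bound $d\varphi$.

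Second, there is a constant $B(F)$ such that
\begin{equation}\label{BF}
e^\psi\le B(F)\,\mu\quad\text{for every plurisubharmonic metric on $\omega_F$ with }\int_Fe^\psi=1 .
\end{equation}
Indeed, as $R$ is exceptional, $e^\psi=e^u|s_R|^{2/k}dV$ with $u$ an $\omega_c$-plurisubharmonic function. Compactness of the set of such functions with $\sup u=0$ bounds $\sup u$.

For the rest of this section, norms and traces refer to $\omega=i\sum g_{j\bar k}dz_j\wedge d\bar z_k$, and functions are integrated against $\mu$. We put $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$, and $\dv\sZ=g^{j\bar k}\nabla_{\bar k}\sZ_j$ for a $(1,0)$-form $\sZ$.

\begin{lemma}\label{cutoff}
\begin{enumerate}
\item[a.] Let $|u|=O(w)$ and $\Delta u\ge u_1-u_2$ as distributions on $F^\circ$, with $u_1,u_2\ge0$. Then $\int u_1\le\int u_2$.
\item[b.] Let $\sZ$ be bounded and locally Lipschitz on $F^\circ$, with integrable divergence. Then $\int\langle\sZ,\partial u\rangle=-\int u\dv\sZ$ for every bounded real function $u\in W^{1,2}(F^\circ)$.
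\end{enumerate}
\end{lemma}

\begin{proof}
The form $\ddb w$ extends smoothly to $F$, and $\omega$ has bounded potentials. So $\Delta w$ is integrable, and its integral is a multiple of $D_0\cdot K_c^{n-1}=0$. Let $\rho$ be smooth, non-increasing and zero near infinity, with $\rho'\le-1$ on $[1,2]$. Then, for $j\to\infty$,
$$
\frac1j\int_{j\le w\le2j}|\partial w|^2\le-\frac1j\int\rho'(w/j)|\partial w|^2=\int\rho(w/j)\Delta w\longrightarrow0 .
$$
Let $\rho_j$ be a standard cut-off function of $w/j$, equal to $1$ for $w\le j$ and to $0$ for $w\ge2j$. It follows that $\int w|\Delta\rho_j|\to0$ and $\int|\partial\rho_j|^2\to0$. Both assertions follow on multiplying by $\rho_j$ and integrating by parts.
\end{proof}

On a hyperbolic Riemann surface the norm of a holomorphic differential is uniformly far from being constant. This was proved for the disc by Hedenmalm \cite{He20}, and an estimate of this kind underlies \cite{HY26,CS26}. The following proposition is our substitute in dimension $n$.

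\begin{proposition}\label{prop2}
There is an absolute constant $\epsilon_0>0$ with the following property. Let $\psi$ be a plurisubharmonic metric on $\omega_F$, smooth with curvature $\omega_\psi$ on a dense Zariski open set. Assume that
$$
\int_Fe^\psi=1,\qquad\int_F\tr(\omega_\psi)\,e^\psi\ge\frac n{128}.
$$
Then $\int_F\sqrt{e^\psi|q|}\le1-\epsilon_0$ for every $q\in H^0(F,\omega_F^2)$ with $\int_F|q|=1$.
\end{proposition}

\begin{proof}
The letter $C$ denotes varying absolute constants. Write the two measures as $e^\psi=a\mu$ and $|q|=b\mu$. The functions $a$ and $b$ are bounded by (\ref{BF}). Their square roots are locally products of smooth and bounded plurisubharmonic functions, and so lie in $W^{1,2}_{\rm loc}$. As distributions,
$$
\Delta a\ge4|\partial\sqrt a|^2+a\tr\omega_\psi-na,
$$
and likewise for $b$, with $0$ in place of $\omega_\psi$. Put $\vartheta=\partial\log b$. Lemma \ref{cutoff}.a gives
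\begin{equation}\label{fisher}
4\int|\partial\sqrt a|^2\le\Big(1-\frac1{128}\Big)n,\qquad\int b|\vartheta|^2\le n .
\end{equation}
We will show that no function close to $\sqrt b$ in $L^2$ satisfies the first inequality.

\emph{Step 1.} Give $\omega_F^2$ the metric induced by $\mu$, so that $q$ has pointwise norm $b$. Let $\nabla q$ and $\nabla^2q$ be the covariant derivatives of types $(1,0)$ and $(2,0)$. The Einstein equation gives $\nabla_{\bar k}\nabla_jq=-2g_{j\bar k}q$ and the Bochner formulas
$$
\Delta b^2=|\nabla q|^2-2nb^2,\qquad
\Delta|\nabla q|^2=|\nabla^2q|^2+4nb^2-(2n+5)|\nabla q|^2 .
$$
Let $Q=b^2+\frac12|\nabla q|^2=b^2(1+2|\vartheta|^2)$. Then $\partial_kQ=\frac12\langle\nabla_k\nabla q,\nabla q\rangle$, and therefore
$$
|\partial Q|^2\le\tfrac12|\nabla^2q|^2Q,\qquad\Delta Q\ge\tfrac12|\nabla^2q|^2-(2n+3)Q .
$$
For $\gamma=\sqrt{Q+1/j}$ these imply
$$
\Delta\big(j\log(1+\gamma/j)\big)\ge\frac{|\nabla^2q|^2}{8\gamma(1+\gamma/j)^2}-\Big(n+\frac32\Big)\gamma .
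$$
The function $j\log(1+\gamma/j)$ is $O(w)$, because $Q$ is bounded by a power of $|s_0|^{-1}$. By (\ref{fisher}), $\int\sqrt Q\le\sqrt{1+2n}$. Applying Lemma \ref{cutoff}.a and letting $j\to\infty$, we find
\begin{equation}\label{boch}
\int|\nabla^2q|^2\,Q^{-1/2}\le Cn^{3/2}.
\end{equation}

\emph{Step 2.} Let $\Lambda\ge1$, $r=\Lambda\sqrt n$ and $\zeta=\max\{1-|\vartheta|/r,0\}$. By the \L ojasiewicz inequality, $|\vartheta|\to\infty$ at the zeros of $q$ in $F^\circ$. So $\zeta$ vanishes near them, and $b^\alpha\zeta\vartheta$ is bounded and locally Lipschitz for $\alpha>0$. From $\vartheta=\nabla q/2q$ we get
$$
\nabla_{\bar k}\vartheta_j=-g_{j\bar k},\qquad
\nabla_k\vartheta_j=\frac{\nabla_k\nabla_jq}{2q}-2\vartheta_k\vartheta_j .
$$
Hence on $\{|\vartheta|<r\}$
\begin{equation}\label{div}
\dv(b^\alpha\zeta\vartheta)=b^\alpha\Big((\alpha|\vartheta|^2-n)\zeta+\frac{|\vartheta|}r\big(|\vartheta|^2+\tfrac12-\sS\big)\Big),
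\qquad|\sS|\le\frac{|\nabla^2q|}{4b}.
\end{equation}
On this set $\sqrt Q\le2rb$, so (\ref{boch}) gives
\begin{equation}\label{Sbound}
\int_{|\vartheta|<r}b|\sS|^2\le C\Lambda n^2 .
\end{equation}
Take $\alpha=1$ in (\ref{div}) and integrate, using Lemma \ref{cutoff}.b. The result is
$$
\int_{|\vartheta|<r}b|\vartheta|^2=n\int b\zeta-\frac1r\int_{|\vartheta|<r}b|\vartheta|\big(\tfrac12-\sS\big).
$$
By (\ref{fisher}), (\ref{Sbound}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{low}
\int_{|\vartheta|<\Lambda\sqrt n}b|\vartheta|^2\ge n(1-C\Lambda^{-1/2}).
\end{equation}

\emph{Step 3.} Now define $\zeta$ with $r=\Lambda^2\sqrt n$, and put $\sZ=\sqrt b\,\zeta\vartheta$. Then $\|\sZ\|_{L^2}^2\le n$. By (\ref{div}) and (\ref{Sbound}), $\|\dv\sZ\|_{L^2}\le C\Lambda^4n$. On the domain of integration in (\ref{low}) we have $\zeta\ge1-1/\Lambda$. So for a large absolute constant $\Lambda$, (\ref{low}) and (\ref{fisher}) give
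$$
2\int\langle\sZ,\partial\sqrt b\rangle\ge\Big(1-\frac1{512}\Big)n,\qquad
2\Big|\int\langle\sZ,\partial\sqrt a\rangle\Big|\le\Big(1-\frac1{256}\Big)n .
$$
Subtracting and integrating by parts, we get $n/512\le C\Lambda^4n\,\|\sqrt a-\sqrt b\|_{L^2}$. Since $\|\sqrt a-\sqrt b\|_{L^2}^2=2-2\int\sqrt{ab}$, the proposition follows.
\end{proof}

\section{Canonical Class Inequality}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $V=v(\omega_F)$. Restricting sections to general fibres, one fibre at a time, gives
\begin{equation}\label{restr}
v(K_{X/Y}+a'F)\le v(K_{X/Y}+aF)+(n+1)(a'-a)V
\end{equation}
for rational $a\le a'$. So (\ref{eq2}) follows from (\ref{eq1}).

Let $\tau=(2n)^{-Cn^2}$ for a large integer $C$, let $t=\frac n2-\tau$, and suppose that (\ref{eq1}) fails. By (\ref{restr}),
$$
v(K_{X/Y}-tL)>(n+1)\,\frac\tau2\,V\chi .
$$
By Fujita approximation \cite[Theorem 11.4.4]{La04}, on some modification $X'$ the pull-back of $K_{X/Y}-tL$ is the sum of an effective $\Q$-divisor $D'$ and an ample $\Q$-divisor whose volume satisfies the same inequality. After a further blow-up and a small perturbation, $D'$ together with the fibres over $S$ has simple normal crossing support. A Kawamata covering $Z\to X'$ \cite[Theorem 1-1-1]{KMM} makes $D'$ integral. We obtain data as in Assumptions \ref{ass}.i and ii. The class in iii is K\"ahler, of volume at least
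\begin{equation}\label{vol}
(2\pi)^{n+1}\,d\,(n+1)\,\frac\tau2\,V\chi .
\end{equation}

It remains to choose $\Theta$. Let $\omega_y$ and $\mu_y$ be the K\"ahler--Einstein form and measure of $F_y$. They depend measurably on $y$. Indeed, over a Zariski open subset of $Y$, a desingularization of the relative canonical model provides the data of (\ref{KE}) in a smooth family, and $\varphi_\epsilon$ is smooth in $y$ by the implicit function theorem. So $\mathbf m=\mu_y\otimes\varpi/2\pi\chi$ is a probability measure on $X$, with a density which is positive almost everywhere.

Fix $B$ such that the set of $y$ with $B(F_y)\le B$ has outer measure at least $\frac78$. Approximate $d^{-1}\phi^*\mathbf m$ in $L^1$ by a smooth positive $\Gamma$-invariant probability measure on $Z$. We may write this measure as $d^{-1}\phi^*(\varrho\,\mathbf m)$, and we arrange that
$$
\int_X|\varrho-1|\,d\mathbf m\le\frac1{64B}.
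$$
By Yau's theorem \cite{Ya78} there is a K\"ahler form $\Theta$ in our class with $\Theta^{n+1}$ proportional to this measure. It is $\Gamma$-invariant by uniqueness, so Proposition \ref{prop1} applies.

On a dense open subset of a general fibre, $\Theta$ is the pull-back of the curvature $\omega_\psi$ of $\psi|_{F_y}$. Hence (\ref{defc}) and (\ref{vol}) give
\begin{equation}\label{MA}
c\,\omega_\psi^n\ge\frac\tau2\,\varrho\,\omega_y^n .
\end{equation}
Since $\av(\bar c)\le(n+1)\tau$, the three conditions
$$
B(F_y)\le B,\qquad\int_{F_y}|\varrho-1|\,\mu_y\le\frac1{8B},\qquad\bar c(y)\le2(n+1)\tau
$$
hold simultaneously on a set of outer measure at least $\frac14$. Take such a $y$, and normalize $e^\psi$ to have mass one on $F_y$. Each of the sets $\{\varrho<\frac12\}$ and $\{c>8(n+1)\tau\}$ has mass at most $\frac14$ for $e^\psi$. On their complement (\ref{MA}) gives
$$
\omega_\psi^n/\omega_y^n\ge\frac1{32(n+1)}\ge64^{-n},
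$$
and so $\tr_{\omega_y}\omega_\psi\ge n/64$. Thus Proposition \ref{prop2} applies, and $h(y)\ge\epsilon_0$. By Proposition \ref{prop1},
$$
\epsilon_0/4\le\av(h)\le100\,n^5\,(2n)^{-C/4}.
$$
For a sufficiently large absolute constant $C$ this is false for every $n$.
\end{proof}

As an application, the inequality $c_1^3<18c_3$ of \cite{LTZ} holds with a uniform gap. Here $c_i$ denotes $c_i(\Omega^1_X)$.

\begin{corollary}
If $f:X\to Y$ is a smooth family of minimal surfaces of general type over a curve of genus $b\ge2$, then
$$
c_1^3\le\big(18-\tfrac92\varepsilon_2\big)\,c_3 .
$$
\end{corollary}

\begin{proof}
All rational curves on $X$ lie in fibres, so $K_X$ is nef by the cone theorem. Then (\ref{eq2}) reads $c_1^3\le\frac32(4-\varepsilon_2)(2b-2)K_F^2$. Now use the Miyaoka--Yau inequality $K_F^2\le3c_2(F)$ and the identity $c_3=(2b-2)c_2(F)$.
\end{proof}

\section{Examples}

Let $\lambda\in\BP^1\setminus\{0,1,\infty\}$ and $\sP=\{0,1,\infty,\lambda\}$. Any smooth projective family over this $\lambda$-line has a semistable model over a Fermat curve $Y\to\BP^1$ of sufficiently divisible degree \cite{KKMS}. The covering is \'etale over the $\lambda$-line. If $S$ is the preimage of $\{0,1,\infty\}$, then $\chi=\deg\Omega^1_Y(\log S)$ is the degree of the covering.

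Cyclic covers of $\BP^1$ branched in $\sP$ are a well known source of Teichm\"uller curves, see \cite{BM10}. They suffice in low dimension.

\begin{lemma}\label{prod}
For every $n$ there is a semistable family of $n$-folds of general type with
$v(\omega_{X/Y})=\frac{n+1}2\big(n-\frac n6\big)\,v(\omega_F)\,\chi$.
\end{lemma}

\begin{proof}
The curves $w^3=x(x-1)(x-\lambda)^2$ have genus two. Over $Y$ they extend to a family of admissible covers of the universal curve over $\overline M_{0,4}$. The relative canonical class is the pull-back of $K+\frac23\Sigma$, where $K$ is that of the universal curve and $\Sigma$ is the sum of the four sections. From $K^2=-3$, $K\Sigma=4$ and $\Sigma^2=-4$, this nef class has square $\frac59$. Its fibre degree is $\frac23$. The ratio is $\frac56$, which settles $n=1$. In general take the $n$-fold fibre product and expand the top self-intersection of its relative canonical class. The product has canonical singularities after any base change, so a semistable model has the same volume.
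\end{proof}

In the product every factor contributes $\frac16$ to the defect. We now use a single cyclic cover of $(\BP^1)^n$. Its singularities tie consecutive factors together, in such a way that their contributions form geometric series.

Let $n\ge6$ and $m=\lfloor n/2\rfloor$. Define
$$
c_i=\frac1{6\cdot3^i}\quad(0\le i<m),\qquad c_{n-j}=\frac1{3^j}\quad(0\le j\le m),
$$
and $c_m=c_{m-1}$ if $n$ is odd. For $1\le i\le n$ the ratio $c_i/c_{i-1}$ is $\frac13$, $1$, $2$ or $3$. Accordingly let $\mathbf e_i\in\R^\sP$ be $c_{i-1}$ times
$$
(-1,\tfrac13,\tfrac13,\tfrac13),\qquad(-1,-1,1,1),\qquad(-1,-1,2,0)\quad\text{or}\quad(-1,-1,-1,3).
$$
The entries of $\mathbf e_i$ add up to zero, and each is $-c_{i-1}$, $0$ or $c_i$. We call the corresponding points of the $i$-th factor \emph{negative}, \emph{neutral} or \emph{positive}.

Put $\gamma_{i,p}=\frac12+\mathbf e_{i,p}$ and $N=2\cdot3^m$. Consider the normalized cover of $(\BP^1)^n$ given by
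\begin{equation}\label{cover}
w^N=\prod_{i=1}^n\ \prod_{p\in\sP\setminus\{\infty\}}(x_i-p)^{N\gamma_{i,p}}.
\end{equation}
Its monodromy around $x_i=p$ is $\gamma_{i,p}$ modulo $\Z$, also for $p=\infty$. It is connected, because $\frac12+3^{-m}$ has order $N$ in $\Q/\Z$. The family is \'etale locally a product over the $\lambda$-line. So a functorial desingularization is a smooth family, whose general fibre we denote by $F$.

Fix $j$ with $0\le j<N$. Let $V_i$ be the space of multivalued forms
$$
\eta_i=\prod_{p\ne\infty}(x_i-p)^{j\gamma_{i,p}}R(x_i)\,dx_i^\nu,\qquad R\text{ rational},
$$
which are regular outside $\sP$, and for which the numbers $u_{i,p}=1+\mathrm{ord}_p(\eta_i)/\nu$ satisfy $u_{i,p}\ge0$ at all $p\in\sP$, and $u_{i,p}\ge\frac12$ at a neutral point.

The cover is locally toric, so we have the following criterion. A monomial $\prod_i(x_i-p_i)^{\nu(u_i-1)}dx_i^\nu$ at $(p_1,\dots,p_n)\in\sP^n$ (with $1/x_i$ as the coordinate if $p_i=\infty$) is regular on a desingularization if and only if
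\begin{equation}\label{toric}
\sum_i l_iu_i\ge1\quad\text{for all }0\ne l\in\Z_{\ge0}^n\text{ with }\sum_i l_i\gamma_{i,p_i}\in\Z .
\end{equation}
A form is regular there if and only if all monomials in its expansion are. At the other points of $(\BP^1)^n$ one gets a subset of these conditions. In particular, the eigenspace of $H^0(F,\omega_F^\nu)$ with the character of $w^j$ is contained in $V_1\otimes\cdots\otimes V_n$.

We identify $V_i$ with the binary forms of a fixed degree. Let $\Pi_-$ and $\Pi_+$ be the reduced equations of the negative and of the positive points. They are coprime. So over $\C(\lambda)$ the ring of binary forms is free over the subring generated by $\Pi_-$ and $\Pi_+$, with a finite basis of monomials $M$. The products $\Pi_-^k\Pi_+^{k'}M$ of the right degree form a basis of $V_i$. This basis is adapted both to the filtration by powers of $\Pi_-$ and to the filtration by powers of $\Pi_+$.

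All zeros of a basis element lie in $\sP$. So it satisfies $\sum_pu_{i,p}=2$, and
$$
u_{i,p}=\tfrac12+z_i\,\mathbf e_{i,p}+O(1/\nu)
$$
for a real number $z_i$. For each $M$ the pairs $(k,k')$ run through an arithmetic progression. Hence, as $\nu\to\infty$, the values $z_i$ equidistribute in an interval containing $[0,1]$, with density of order $\nu$. We call the tensor products of these basis elements, for all $j$, the \emph{basic forms}. Each has a parameter $z=(z_1,\dots,z_n)$.

\begin{lemma}\label{simplex}
The fibre $F$ is of general type. The regular basic forms span a subspace of codimension $o(\nu^n)$ in $H^0(F,\omega_F^\nu)$, and their parameters equidistribute in the simplex
$$
\Xi=\{1\ge z_1\ge z_2\ge\dots\ge z_n\ge0\}.
$$
\end{lemma}

\begin{proof}
We first show that a regular form involves only basic forms with $z$ within $O(1/\nu)$ of $\Xi$. The negative point of the first factor has $\gamma=\frac13$, and the positive point of the last factor has $\gamma=\frac32$. There (\ref{toric}) requires $u\ge\frac13$ and $u\ge\frac12$, respectively. This gives $z_1\le1$ and $z_n\ge0$ up to $O(1/\nu)$.

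Let $p$ be positive in the $i$-th factor and $p'$ negative in the next one. Then $\gamma_{i,p}+\gamma_{i+1,p'}=1$, so (\ref{toric}) requires $u_{i,p}+u_{i+1,p'}\ge1$. This is a condition on the tensor product of the filtrations by $u_{i,p}$ and by $u_{i+1,p'}$. Expand the form in a basis of $V_{i+1}$ adapted to $p'$. Since the condition holds for all $p$, we may replace the first filtration by the one given by $\min_pu_{i,p}$. In the same way we may then replace the second by $\min_{p'}u_{i+1,p'}$. These are the filtrations by powers of $\Pi_+$ and $\Pi_-$, to which our bases are adapted. So each basic form which occurs has $c_iz_i-c_iz_{i+1}\ge-O(1/\nu)$.

Conversely, let $z$ lie in a fixed compact subset of the interior of $\Xi$, and let $\nu$ be large. We verify (\ref{toric}) for the basic form. We have $u\ge\gamma$ at negative and neutral points, and $u\ge\frac12$ at positive points. Let $l^+$ be the sum of the $l_i$ for which $p_i$ is positive. If $l^+=0$, then $\sum l_iu_i\ge\sum l_i\gamma_{i,p_i}\ge1$. If $l^+\ge2$, the condition is clear.

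Suppose that $l^+=1$, and that the positive point concerned lies in the $i$-th factor. Put $\gamma'=\sum_{k\ne i}l_k\gamma_{k,p_k}$. If $\gamma'\ge\frac12$ we are done. Otherwise $i<n$ and $\gamma'=\frac12-c_i$, which is positive and different from $\frac13$. Every $\gamma_{k,p}$ is either $\frac16$ or at least $\frac13$. So $\gamma'$ consists of a single term, with $l_k=1$, $p_k$ negative and $c_{k-1}=c_i$. The only possible repetition among $c_0,\dots,c_n$ is $c_m=c_{m-1}$, and $k\neq i$. Hence $k>i$, and
$$
u_i+u_k=1+c_i(z_i-z_k)+O(1/\nu)\ge1 .
$$
So these basic forms are regular. Their number is of order $\nu^n$, and exhausting the interior of $\Xi$ by compact sets proves the lemma.
\end{proof}

\begin{lemma}\label{degree}
Let $f:X\to Y$ be a semistable model of the family (\ref{cover}). A regular basic form with parameter $z\in\Xi$ spans a saturated invertible subsheaf of $f_*\omega^\nu_{X/Y}$ of degree at least
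$$
\frac{\nu\chi}2\Big(n-\sum_{i=1}^n2\max\{c_{i-1},c_i\}\,z_i\Big)-O(1).
$$
\end{lemma}

\begin{proof}
The form $\eta$ is regular over $Y\setminus S$, and $\int_{F_\lambda}|\eta|^{2/\nu}$ is a constant multiple of a product of $n$ integrals
$$
\int_\C|x|^{2u_0-2}|x-1|^{2u_1-2}|x-\lambda|^{2u_\lambda-2}\,|dx|^2,\qquad u_p>0,\quad\sum_{p\in\sP}u_p=2 .
$$
Put $e_p=u_p-\frac12$. Let $\lambda$ tend to $p\in\{0,1,\infty\}$, with local coordinate $\lambda'$ at $p$. Splitting the integral into annuli shows that it is $O(|\lambda'|^{2\alpha_p}|\log|\lambda'||)$, where
$$
\alpha_p=\min\{0,e_p+e_\lambda\}\quad(p=0,1),\qquad
\alpha_\infty=\tfrac12-e_\lambda+\min\{0,e_\infty+e_\lambda\}.
$$
Since $\sum_{p\in\sP}e_p=0$,
$$
\alpha_0+\alpha_1+\alpha_\infty=\frac12-\frac12\sum_{p\ne\lambda}|e_p+e_\lambda| .
$$
For $e=z_i\mathbf e_i$ the last sum is $2\max\{c_{i-1},c_i\}z_i$, in each of the four cases.

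Suppose that $\eta$ has order $k$ at a point of $S$, with coordinate $y$. Then $y^{-k}\eta$ is non-zero on some component of the reduced central fibre, and so $\int|\eta|^{2/\nu}$ is at least a constant multiple of $|y|^{2k/\nu}$. Therefore $k/\nu$ is at least the ramification index times the sum of the $\alpha_p$ of the $n$ factors. Adding over $S$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $n\le5$ we have $n/6<1=\delta$, and Lemma \ref{prod} applies.

Let $n\ge6$. The direct sum of the sheaves in Lemma \ref{degree} is contained in $f_*\omega_{X/Y}^\nu$. By Lemma \ref{simplex} there are $v(\omega_F)\nu^n/n!+o(\nu^n)$ of them, and the mean of $z_i$ tends to $(n+1-i)/(n+1)$. The Riemann--Roch theorem on $Y$ therefore gives
$$
v(\omega_{X/Y})\ge\frac{(n+1)(n-\delta')}2\,v(\omega_F)\,\chi,
\qquad\delta'=\sum_{i=1}^n2\max\{c_{i-1},c_i\}\,\frac{n+1-i}{n+1}.
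$$
Explicitly,
$$
(n+1)\,\delta'=\sum_{i=1}^{n-m-1}\frac{n+1-i}{3^i}+2\sum_{j=0}^m\frac{j+1}{3^j}.
$$
The first sum, extended up to $i=n$, equals $\frac{n+1}2-\frac34+\frac14\,3^{-n}$, and the term $3^{-n}$ does not occur in it. So it is smaller than $\frac{n+1}2-\frac34$. The second contribution is smaller than $\frac92$. Hence
$$
\delta'<\frac12+\frac{15}{4(n+1)} .
$$
This is less than $1$ for $n\ge7$. For $n=6$ one finds $\delta'=185/189<1$.
\end{proof}

\end{document}
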